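\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\usepackage[T1]{fontenc}
\usepackage{lmodern}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of the rigidity of MOTSs]{A Short Proof of the Rigidity of Marginally Outer Trapped (Hyper)Surfaces with Negative $\sigma$-Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Mendes' splitting theorem for initial data sets containing a weakly outermost MOTS, of genus greater than one or with negative $\sigma$-constant, whose volume attains the sharp lower bound. All dimensions are treated at once, by a pointwise identity that expresses the MOTS stability operator in terms of Perelman's $\lambda$-functional. The proof uses neither the principal eigenvalue of a non-self-adjoint operator nor the solution of the Yamabe problem.
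\end{abstract}

\maketitle

\section{Introduction}

A lower bound on the scalar curvature of a Riemannian manifold restricts the topology and the size of its stable minimal hypersurfaces, and in borderline cases it can determine the metric near them. After the work of Schoen and Yau \cite{SY}, splitting theorems of this kind were found by Cai and Galloway \cite{CG00} for tori, by Bray, Brendle, and Neves \cite{BBN} for spheres, and by Nunes \cite{Nunes} for surfaces of higher genus. Micallef and Moraru \cite{MM} gave a common proof of the three.

Moraru \cite{Moraru} carried Nunes' theorem to higher dimensions, where the $\sigma$-constant takes the place of the Euler characteristic. For a closed orientable surface of genus $\gamma$, let us put $\sigma=8\pi(1-\gamma)$. The two local results can then be stated together.

\begin{theorem}[Nunes, Moraru]\label{thm.NM}
Let $n\ge2$ and $c>0$, and let $M^{n+1}$ have scalar curvature at least $-2c$. A closed two-sided locally volume minimizing hypersurface $\Sigma\subset M$ with $\sigma(\Sigma)<0$ has volume at least $(|\sigma(\Sigma)|/2c)^{n/2}$. In the case of equality, $\Sigma$ is Einstein and $M$ is a Riemannian product near $\Sigma$.
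\end{theorem}

In an initial data set $(M,g,K)$, the role of minimal hypersurfaces is played by marginally outer trapped surfaces (MOTSs). Galloway and Mendes \cite{GM18} extended the theorem of Bray, Brendle, and Neves to this setting. Mendes \cite{Mendes} then obtained the following counterpart of Theorem \ref{thm.NM}. The terms are explained in Section \ref{sec.prelim}.

\begin{theorem}[Mendes]\label{thm.main}
Let $\Sigma^n$, $n\ge2$, be a closed weakly outermost MOTS with $\sigma(\Sigma)<0$ in an initial data set $(M^{n+1},g,K)$. Assume that, on $M_+$, the tensor $K$ is $n$-convex and $\mu-|J|\ge-c$, where $c>0$ is a constant. Then
\begin{equation}\label{eq.main}
\Vol(\Sigma)\ge V_*:=\left(\frac{|\sigma(\Sigma)|}{2c}\right)^{n/2}.
\end{equation}
In the case of equality, $\Sigma$ has an outer neighborhood $U\approx[0,\varepsilon)\times\Sigma$ with the following properties.
\begin{enumerate}
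\item On $U$, $g=dt^2+g_0$, where the induced metric $g_0$ of $\Sigma$ is Einstein with scalar curvature $-2c$.
\item Both null second fundamental forms of every slice $\Sigma_t=\{t\}\times\Sigma$ vanish, that is, the slices are totally geodesic in spacetime.
\item On $U$, $J=0$, $\mu=-c$, and $K=a(t)\,dt^2$ for some function $a$. In particular, $K(\cdot,\cdot)$ and $K(\nu_t,\cdot)$ vanish on $T\Sigma_t$.
\end{enumerate}
\end{theorem}

For $n=2$, the hypothesis $\sigma<0$ means $\gamma\ge2$, the bound is $V_*=4\pi(\gamma-1)/c$, and $g_0$ has Gaussian curvature $-c$. Thus Theorem \ref{thm.main} contains both Theorem 1.7 and Theorem 1.8 of the arXiv version of \cite{Mendes}. The inequality itself is due to Gibbons \cite{Gibbons} and Woolgar \cite{Woolgar} for $n=2$, and to Cai--Galloway \cite{CG01} and Galloway--\'O~Murchadha \cite{GOM} for $n\ge3$. There are versions for hypersurfaces with boundary in \cite{ALY,AM,Lee}. As far as we know, the argument of \cite{Mendes} has been the only proof of the theorem as stated.

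The purpose of this paper is to give a simpler one. We keep the outer frame of \cite{Mendes}, which comes from Galloway \cite{G08,G18} and from \cite{MM}: a foliation by hypersurfaces of constant null mean curvature $\theta(t)$, and an integro-differential inequality for $\theta(t)$. Within this frame, we use one identity, Lemma \ref{lem.identity}, to obtain the volume estimate, the inequality for $\theta(t)$, and the case of equality. The following ingredients of \cite{Mendes} are no longer needed.
\begin{itemize}
\item \emph{The Krein--Rutman theory of the stability operator $L$, and the comparison of $L$ with its symmetrization.} We write down the relevant variations of $\Sigma$ by solving Poisson equations. In the case of equality $L$ is conjugate to $-\Delta$, so the foliation also needs only the Poisson equation.
\item \emph{The existence, uniqueness, and continuous dependence of Yamabe metrics, and the separate treatment of surfaces.} On each leaf we integrate the identity against a probability measure, whose dependence on the leaf is irrelevant. Gronwall's inequality then replaces the calculus lemma of \cite{Mendes}.
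\item \emph{The variation of the inward null mean curvature.} The splitting is read off from the momentum constraint.
\end{itemize}

Several of our tools are borrowed. The eigenvalue $\lambda$ is Perelman's \cite{Perelman}, and its comparison with $\sigma$ is due to Akutagawa, Ishida, and LeBrun \cite{AIL}. Formula (\ref{eq.GS}) is due to Galloway and Schoen \cite{GS}. A weighted Poisson equation like our first one is used by Andersson, Mars, and Simon \cite[Section 4]{AMS} to rewrite the Donsker--Varadhan formula for the principal eigenvalue. The observation that convexity forces $X=0$ in the borderline case is made by Galloway and Mendes \cite[proof of Theorem 3.3, arXiv version]{GM24}. We quote only standard variation formulas and textbook elliptic theory, and prove everything else.

\section{Preliminaries}\label{sec.prelim}

All objects are smooth, and hypersurfaces are closed, connected, embedded, and two-sided. An \emph{initial data set} is a Riemannian manifold $(M^{n+1},g)$ with a symmetric $2$-tensor $K$. Put $\tau=\tr K$ and $P=\tau g-K$. The energy and current densities are
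\[
\mu=\tfrac12(R_M+\tau^2-|K|^2),\qquad J=-\dv_MP.
\]
We call $K$ \emph{$n$-convex} if its trace on every tangent hyperplane is nonnegative. The trace of $K$ on $e^\perp$ is $P(e,e)$ for each unit vector $e$, so this just says that $P\ge0$.

Let $\Sigma\subset M$ be a hypersurface with outer unit normal $\nu$, second fundamental form $A=\nabla^M\nu|_{T\Sigma}$, and mean curvature $H=\tr A$. Its \emph{null second fundamental forms} are $\chi_\pm=K|_{T\Sigma}\pm A$. We write $\chi=\chi_+$, and call
\[
\theta=\tr\chi=H+P(\nu,\nu)
\]
the \emph{null mean curvature}. If $\theta=0$, then $\Sigma$ is a \emph{MOTS}. For a separating MOTS, $M_+$ denotes the union of $\Sigma$ and its outside. Such a MOTS is \emph{weakly outermost} if no hypersurface in $M_+$ homologous to $\Sigma$ has $\theta<0$ everywhere.

The symbols $\nabla$, $\dv$, $\Delta$, $dv$, and $R$ (scalar curvature) refer to the metric of the hypersurface at hand. Let $X$ be the tangent field dual to $K(\nu,\cdot)|_{T\Sigma}$. Suppose that $\theta$ is constant on $\Sigma$, and vary $\Sigma$ with normal velocity $\phi\nu$. The first variation formula (\cite[Lemma 3.1]{AMS}; see \cite[(2.1)]{AM} for this form) is
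\begin{equation}\label{eq.var}
\partial_t\theta=L\phi+\big(\tau\theta-\tfrac12\theta^2\big)\phi,
\end{equation}
where
\begin{gather*}
L\phi=-\Delta\phi+2\langle X,\nabla\phi\rangle+(Q+\dv X-|X|^2)\phi,\\
Q=\tfrac12R-(\mu+J(\nu))-\tfrac12|\chi|^2.
\end{gather*}
For $\phi>0$, expanding the right-hand side below shows that
\begin{equation}\label{eq.GS}
\frac{L\phi}{\phi}=\dv Y-|Y|^2+Q,\qquad Y=X-\nabla\ln\phi.
\end{equation}

We turn to the intrinsic geometry of $\Sigma$. For $n\ge3$, the \emph{$\sigma$-constant} is
\[
\sigma(\Sigma)=\sup_h\,\inf_{u>0}\frac{\mathcal E_h(u)}{\|u\|_{2n/(n-2)}^2},\qquad
\mathcal E_h(u)=\int_\Sigma\Big(\frac{4(n-1)}{n-2}|\nabla u|^2+Ru^2\Big)dv,
\]
where $h$ runs over the metrics on $\Sigma$. For $n=2$, our convention and the Gauss--Bonnet theorem give $\sigma(\Sigma)=\int_\Sigma R\,dv$ for every metric.

Given a metric on $\Sigma$, let $V$ be its volume and let $\lambda$ be the first eigenvalue of $-4\Delta+R$. This eigenvalue is simple and has a positive eigenfunction $e^{-f/2}$, which we normalize so that $dm=e^{-f}dv$ is a probability measure. The eigenvalue equation reads
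\begin{equation}\label{eq.f}
R+2\Delta f-|\nabla f|^2=\lambda.
\end{equation}
Put $\dv_fZ=\dv Z-\langle\nabla f,Z\rangle$ and $\Delta_f=\dv_f\nabla$. Then $\int_\Sigma\dv_fZ\,dm=0$ for every vector field $Z$, and the Poisson equation $\Delta_fw=b$ is solvable whenever $\int_\Sigma b\,dm=0$.

The first part of the next lemma is from \cite{AIL}. The second is the usual deformation in the direction of the Ricci tensor (compare \cite{Perelman,Schoen}).

\begin{lemma}\label{lem.lambda}
If $\sigma(\Sigma)<0$, then $\lambda V^{2/n}\le\sigma(\Sigma)$ for every metric $h$ on $\Sigma$. If equality holds and $f$ is constant, then $h$ is Einstein with $R=\lambda$.
\end{lemma}

\begin{proof}
For $n=2$, use a constant function in the Rayleigh quotient. For $n\ge3$, we have $\mathcal E_h(u)\ge\lambda\|u\|_2^2$, because $4(n-1)/(n-2)>4$. Since $\sigma<0$, the left-hand side is negative for some $u$, so $\lambda<0$. H\"older's inequality now gives $\mathcal E_h(u)\ge\lambda V^{2/n}\|u\|_{2n/(n-2)}^2$ for all $u$, and hence $\sigma\ge\lambda V^{2/n}$.

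If $f$ is constant, then $R=\lambda$ by (\ref{eq.f}). Let $E$ be the traceless Ricci tensor, and differentiate along $h-sE$ at $s=0$. We have $\dot V=0$ and $\dot R=|E|^2-\dv\dv E$. A simple eigenvalue depends smoothly on $s$, and so does a suitably normalized eigenfunction $u_s$ with $u_0=1$. Differentiating the eigenvalue equation gives $\dot\lambda=\dot R-4\Delta\dot u$, so $\dot\lambda V=\int_\Sigma|E|^2dv$. In the case of equality, $\lambda V^{2/n}$ is maximal at $s=0$, and therefore $E=0$.
\end{proof}

With $V_*$ as in (\ref{eq.main}), the inequality of the lemma can be written as
\begin{equation}\label{eq.lambda}
\lambda+2c\le2c\big(1-(V_*/V)^{2/n}\big).
\end{equation}

\section{The Volume Estimate}\label{sec.volume}

In this section we prove (\ref{eq.main}) and identify $L$ in the case of equality. We begin with the identity on which the paper rests.

\begin{lemma}\label{lem.identity}
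Let $\phi$ be a positive function on a hypersurface $\Sigma\subset M$. Set
\[
Y=X-\nabla\ln\phi,\qquad Z=Y-\nabla f,\qquad D=|Y|^2+|Z|^2+|\chi|^2+2(\mu+J(\nu)+c).
\]
Then
\begin{equation}\label{eq.identity}
\frac{2L\phi}{\phi}=\lambda+2c+2\dv_fZ-D.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{eq.f}) and the relation $Y=Z+\nabla f$,
\begin{align*}
R+2\dv Y&=\lambda+2\dv Z+|\nabla f|^2\\
&=\lambda+2\dv_fZ+2\langle\nabla f,Z\rangle+|\nabla f|^2=\lambda+2\dv_fZ+|Y|^2-|Z|^2.
\end{align*}
Substitute this into (\ref{eq.GS}).
\end{proof}

If $\mu+J(\nu)\ge-c$, the four terms of $D$ are nonnegative. In that case $D\equiv0$ if and only if
\begin{equation}\label{eq.D0}
X=\nabla\ln\phi,\qquad f\text{ is constant},\qquad\chi=0,\qquad\mu+J(\nu)=-c.
\end{equation}

\begin{proposition}\label{prop.volume}
Let $\Sigma$ be a weakly outermost MOTS with $\sigma(\Sigma)<0$, on which $\mu+J(\nu)\ge-c$. Then $\Vol(\Sigma)\ge V_*$. If equality holds, there is a positive function $\phi_0$ such that
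\begin{equation}\label{eq.conj}
L(\phi_0v)=-\phi_0\Delta v\quad\text{for all }v\in C^\infty(\Sigma).
\end{equation}
\end{proposition}

\begin{proof}
No positive function $\phi$ satisfies $L\phi<0$ everywhere. Otherwise, by (\ref{eq.var}), the hypersurface $x\mapsto\exp_x(t\phi\nu)$ would have $\theta<0$ for small $t>0$.

We apply this to the functions $\phi_s=e^{w+s\psi}$, $0\le s\le\frac12$, chosen as follows. The fields $Y$, $Z$, $D$ belonging to $\phi_s$ carry the index $s$. First solve $\Delta_fw=\dv_f(X-\nabla f)$, so that $\dv_fZ_0=0$. Then solve $2\Delta_f\psi=\bar D-D_0$, where $\bar D=\int_\Sigma D_0\,dm$. We have $Y_s=Y_0-s\nabla\psi$ and $Z_s=Z_0-s\nabla\psi$. Using $|p-q|^2\ge\frac12|p|^2-|q|^2$, we get
\[
2\dv_fZ_s=s(D_0-\bar D),\qquad D_s\ge\tfrac12D_0-2s^2|\nabla\psi|^2.
\]
Since $s\le\frac12$ and $D_0\ge0$, identity (\ref{eq.identity}) gives
\[
\frac{2L\phi_s}{\phi_s}\le\lambda+2c-s\bar D+2s^2\max|\nabla\psi|^2.
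\]
The right-hand side is constant on $\Sigma$, so by the first paragraph it is nonnegative.

Taking $s=0$, we get $\lambda+2c\ge0$, and hence $V\ge V_*$ by (\ref{eq.lambda}). If $V=V_*$, then $\lambda+2c=0$. Dividing by $s$ and letting $s\to0$, we find $\bar D=0$, so $\phi_0$ satisfies (\ref{eq.D0}). In particular $R=\lambda=-2c$ and $Q=0$. For $v>0$, formula (\ref{eq.GS}) with $\phi=\phi_0v$ has $Y=-\nabla\ln v$ and reduces to (\ref{eq.conj}). The general case follows by linearity.
\end{proof}

\section{The Splitting}\label{sec.splitting}

Since $J(\nu)\ge-|J|$, Proposition \ref{prop.volume} proves (\ref{eq.main}). To treat the case of equality, we first construct the foliation as in \cite{G08}. Thanks to (\ref{eq.conj}), the linearized problem is a Poisson equation.

\begin{lemma}\label{lem.foliation}
Let $\Sigma$ be a MOTS satisfying \textup{(\ref{eq.conj})} with $\phi_0>0$. Then $\Sigma$ has a compact outer neighborhood $[0,\delta]\times\Sigma$ on which $g=\phi^2dt^2+g_t$, with $\phi>0$, such that $\Sigma_0=\Sigma$ and each leaf $\Sigma_t=\{t\}\times\Sigma$ has constant null mean curvature $\theta(t)$.
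\end{lemma}

\begin{proof}
Fix $0<\alpha<1$. For small $u\in C^{2,\alpha}(\Sigma)$, let $\Theta(u)$ be the null mean curvature of the graph $x\mapsto\exp_x(u\phi_0\nu)$. Consider the smooth map
\[
\Psi(u,k)=\Big(\Theta(u)-k,\ \frac1V\int_\Sigma u\,dv\Big)
\]
from a neighborhood of the origin in $C^{2,\alpha}\times\R$ to $C^{0,\alpha}\times\R$. By (\ref{eq.var}) and (\ref{eq.conj}), its derivative at the origin is $(v,k)\mapsto(-\phi_0\Delta v-k,\ V^{-1}\int_\Sigma v\,dv)$. This is an isomorphism. Indeed, $-\phi_0\Delta v-k=b$ is solvable for exactly one $k$, determined by $\int_\Sigma(b+k)\phi_0^{-1}dv=0$, and then $v$ is unique up to an additive constant.

By the inverse function theorem we can set $(u_t,\theta(t))=\Psi^{-1}(0,t)$ for small $t$, and elliptic regularity makes $u_t(x)$ smooth in $(t,x)$. The derivative of $\Psi$ sends $(1,0)$ to $(0,1)$, so $\partial_tu_t=1$ at $t=0$. Hence the graphs of $u_t$, $0\le t\le\delta$, foliate an outer neighborhood of $\Sigma$ if $\delta$ is small. Identifying the leaves along their orthogonal trajectories puts $g$ in the stated form.
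\end{proof}

The next result completes the proof of Theorem \ref{thm.main}.

\begin{theorem}\label{thm.split}
Under the hypotheses of Theorem \ref{thm.main}, if $\Vol(\Sigma)=V_*$, then conclusions \textup{(1)--(3)} hold.
\end{theorem}

\begin{proof}
Take the foliation given by Proposition \ref{prop.volume} and Lemma \ref{lem.foliation}. From now on $V$, $\lambda$, $dm$, and $D$ belong to the leaf $\Sigma_t$, and $D\ge0$ is formed with the lapse $\phi$. The letter $C$ denotes positive constants independent of $t$.

\smallskip
\emph{The leaves are MOTSs.} Since $\Sigma$ is weakly outermost, $\theta(t)\ge0$. Since $P\ge0$, we have $H\le\theta$, and so
\begin{equation}\label{eq.V}
V'=\int_{\Sigma_t}H\phi\,dv\le C\theta,\qquad V(0)=V_*.
\end{equation}
Divide (\ref{eq.var}) by $\phi/2$, insert (\ref{eq.identity}), and integrate against $dm$. This gives
\begin{equation}\label{eq.int}
2\theta'\int_{\Sigma_t}\frac{dm}{\phi}+\int_{\Sigma_t}D\,dm=\lambda+2c+2\theta\int_{\Sigma_t}\tau\,dm-\theta^2.
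\end{equation}
By (\ref{eq.lambda}), the inequality $2/n\le1$, and (\ref{eq.V}),
\[
\lambda+2c\le\frac{2c}{V_*}\max\{V-V_*,0\}\le C\int_0^t\theta(s)\,ds.
\]
As $dm$ is a probability measure, $\int dm/\phi\ge1/\max\phi$ and $\int\tau\,dm\le\max|\tau|$, with the maxima taken over $[0,\delta]\times\Sigma$. Therefore (\ref{eq.int}) implies $\theta'\le Cy$, where $y=\theta+\int_0^t\theta\,ds\ge0$. Thus $y'\le(C+1)y$ and $y(0)=0$. It follows that $y\equiv0$, and hence $\theta\equiv0$.

\smallskip
\emph{The leaves are minimal and Einstein.} Now (\ref{eq.V}) gives $V\le V_*$, so by (\ref{eq.int}) and (\ref{eq.lambda}),
\[
0\le\int_{\Sigma_t}D\,dm=\lambda+2c\le2c\big(1-(V_*/V)^{2/n}\big)\le0.
\]
Thus every leaf satisfies (\ref{eq.D0}), $V=V_*$, and $\lambda=-2c$. By Lemma \ref{lem.lambda}, it is Einstein with $R=-2c$. Moreover, $H\le0$ and $\int H\phi\,dv=V'=0$, so $H=0$.

\smallskip
\emph{The metric splits.} We have $P(\nu,\nu)=\theta-H=0$. Since $P\ge0$, the Cauchy--Schwarz inequality gives $P(\nu,\cdot)=0$ on the whole neighborhood. In particular $X=0$, so $\phi$ depends only on $t$ by (\ref{eq.D0}). Also, $\chi=0$ means that $P|_{T\Sigma_t}=\tau g_t+A$. Taking the divergence of the vanishing $1$-form $P(\nu,\cdot)$, we obtain
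\[
J(\nu)=-(\dv_MP)(\nu)=\langle P,\nabla^M\nu\rangle=\langle\tau g_t+A,A\rangle=|A|^2.
\]
On the other hand, $J(\nu)=-c-\mu\le-|J|$ by (\ref{eq.D0}) and the energy condition. Hence $A=0$, $J=0$, and $\mu=-c$.

It follows that $K|_{T\Sigma_t}=\chi-A=0$, so $\chi_\pm=0$, and that $\partial_tg_t=2\phi A=0$. After replacing $t$ by $\int_0^t\phi\,ds$, we have $g=dt^2+g_0$ and $K=a\,dt^2$, where $a=\tau$. Finally, $0=J=(\partial_ta)\,dt-da$ shows that $a$ depends only on $t$.
\end{proof}

\end{document}
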